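\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,bm}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Specific Heat of a Three Dimensional Metal on Both Sides of a $T=0$ Antiferromagnetic Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the singular specific heat of a three-dimensional metal on both sides of a zero-temperature antiferromagnetic transition. The calculation starts from electrons and is exact to first order beyond mean field theory in the inverse number of electron flavors. On the ordered side, Fermi surface reconstruction changes the leading singularity predicted by the Hertz--Millis action. We obtain the scaling function there and express the amplitude of the square-root cusp in the Sommerfeld coefficient through elliptic integrals. This amplitude can have either sign. The same effect changes the leading coefficients of the N\'eel temperature and of the specific heat jump. We evaluate the results for a simple band model.
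\end{abstract}

\maketitle

\section{Introduction}

The specific heat coefficient $\gamma=C/T$ of a three-dimensional metal stays finite at a $T=0$ antiferromagnetic transition, but it has square-root singularities in the temperature and in the control parameter $\delta$. The standard description is the theory of Hertz and Millis \cite{hertz,millis}, in which the electrons enter only through a fixed Landau damping of the order parameter. From this theory Z\"ulicke and Millis \cite{zm} derived the universal part of $\gamma$ in the disordered phase, the transition temperature and the specific heat jump, for dynamic exponents $z=2,3,4$. They left out the ordered phase, and they concluded that four constants, among them the quartic coupling $u$, determine the behavior. The thermodynamics has been developed further with the same action \cite{sachdev,zhu,wu} and with the related spin fluctuation theory \cite{scr}. For ferromagnets the action is now known to fail \cite{bkv,kb}. For the three-dimensional antiferromagnet, $z=2$, it remains the accepted theory \cite{rmp}. This is the case we consider.

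It is known that the damping depends on the order parameter. Abanov and Chubukov \cite{ac} showed that the electrons generate nonlocal vertices, which are irrelevant above two dimensions. The gap $\Delta$ of the ordered state also changes the damping \cite{scs}, and Vekhter and Chubukov \cite{vc} calculated this change in closed form in two dimensions. The specific heat of the two-dimensional critical metal is analyzed in Ref.~\cite{zbc}. To our knowledge these effects have not been included in the thermodynamics in three dimensions.

They cannot be left out. The gap changes the damping at wavevectors $q\sim\Delta/v$, where $v$ is a Fermi velocity. Since $\Delta\propto|\delta|^{1/2}$, this scale is a fixed multiple of the inverse correlation length however close one is to the critical point. Equivalently, the nonlocal quartic vertex has the same scaling dimension as $u$, and like $u$ it is \emph{dangerously} irrelevant.

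In this paper we include these effects. Let $N$ be the number of components of the order parameter, $\alpha$ the damping coefficient and $\gamma_c$ the value of $\gamma$ at the critical point. For both signs of $\delta$ we find
\begin{equation}\label{scaling}
\gamma_{sing}\equiv\gamma-\gamma_c=\alpha^{3/2}T^{1/2}\,g\!\left(\frac{\delta}{\alpha T}\right),
\end{equation}
with $g$ given by Eq.~(\ref{general}). For $\delta>0$ it is the function of Ref.~\cite{zm}. For $\delta<0$ it is new, and it depends on $u^{1/2}$ times the Fermi velocities on the hot lines. As $T\to0$,
\begin{equation}\label{cusp}
\gamma_{sing}=-\frac{\alpha}{12}\,|\delta|^{1/2}\times
\begin{cases}N,&\delta>0,\\ R,&\delta<0.\end{cases}
\end{equation}
The Hertz action, continued into the ordered phase, gives $R=\sqrt2$ for every $N$. Our result is Eq.~(\ref{R}), which differs from $\sqrt2$ by an amount of order unity and can be negative. In the N\'eel temperature and the specific heat jump, the coupling $(N+2)u$ is replaced by $(N+2)u+2(N-2)w$. Here $w$ is a property of the Fermi surface and is generically as large as $u$; see Eqs.~(\ref{w}) and (\ref{B})--(\ref{jump}).

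The calculation is controlled by the number $N_f$ of electron flavors. We determine the leading behavior, as $\delta,T\to0$, of the first term in the $1/N_f$ expansion that has a critical singularity. The Gaussian result of Ref.~\cite{zm} appears at this same order. We have not summed the higher orders, and for $N_f=1$ our formulas are an approximation. Their range of validity is estimated in Appendix \ref{applog}.

Section \ref{formal} defines the model and gives its free energy. Section \ref{results} contains the results, Section \ref{band} applies them to a band model, and Section \ref{concl} concludes. The derivations are in the Appendices.

\section{Formalism}\label{formal}

We consider $N_f$ identical flavors of spin-$\frac12$ electrons on a lattice, at fixed chemical potential, with
\begin{equation}\label{model}
H=\sum_{\bm k}\epsilon_{\bm k}\,c^\dagger_{\bm k}c_{\bm k}
+\sum_{\bm x}e^{i\bm Q\cdot\bm x}\sum_{a=1}^N\phi^a_{\bm x}\,c^\dagger_{\bm x}\sigma^a c_{\bm x}.
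\end{equation}
Spin and flavor sums are implied, $N=1,2$ or $3$, and $2\bm Q$ is a reciprocal lattice vector. The field $\phi$ has a local $O(N)$ invariant bare action proportional to $N_f$ and contains wavevectors below a small fixed cutoff. We set $\hbar=k_B=1$, quote quantities per unit volume, and write $\int_q=\int d^3q/(2\pi)^3$.

The dispersion is analytic and even, and its gradient does not vanish on the Fermi surface. We write $\epsilon_1=\epsilon_{\bm k}$ and $\epsilon_2=\epsilon_{\bm k+\bm Q}$. The hot lines are the curves $\epsilon_1=\epsilon_2=0$ in the magnetic Brillouin zone. On them the velocities $\bm v_j=\nabla\epsilon_j$ enclose an angle $\theta$. We assume that hot lines exist and that $0<\theta<\pi$ along them, which excludes nesting and $2k_F$ transitions. Averages along the hot lines, with arc length $\ell$, are defined by
\begin{equation}
\langle X\rangle=\oint\frac{d\ell\,X}{|\bm v_1\times\bm v_2|}\bigg/\oint\frac{d\ell}{|\bm v_1\times\bm v_2|}.
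\end{equation}

Integrating out the electrons gives an action proportional to $N_f$. We expand it about a uniform field of magnitude $\Delta$, but we do not expand in powers of $\Delta$. The free energy is
\begin{equation}\label{free}
f=f_0(\Delta,T)+\frac T2\sum_\Omega\int_q\sum_a\ln D_a^{-1}(\bm q,\Omega)+O(1/N_f),
\end{equation}
where $\Omega$ is a bosonic Matsubara frequency. The sum over $a$ covers one longitudinal mode ($a=+$) and $N-1$ transverse modes ($a=-$).

Appendix \ref{apppol} shows that the static saddle point free energy has an ordinary Landau expansion,
\begin{equation}\label{landau}
f_0=f_0(0,T)+\rho\left[\frac\delta2\phi^2+\frac12(\nabla\phi)^2+\frac u4\phi^4\right]+\dots,
\end{equation}
whose coefficients have power series in $T^2$. We assume $\rho>0$ and $u>0$, and choose coordinates in which the gradient term is isotropic. The stiffness $\rho$ is proportional to $N_f$. The coupling $u$ is of order $N_f^0$, and $uv^2$ is dimensionless. The same Appendix gives the propagators at small $q$, $\Omega$ and $\Delta$:
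\begin{align}
D_\pm^{-1}&=\rho\left[r_\pm+q^2+\alpha|\Omega|P_\pm(\bm q,\Omega)\right],\label{D}\\
r_+&=\delta+3u\Delta^2,\qquad r_-=\delta+u\Delta^2,\qquad
\alpha=\frac{N_f}{2\pi^2\rho}\oint\frac{d\ell}{|\bm v_1\times\bm v_2|},\\
P_\pm&=\left\langle\left(1+\frac{4\Delta^2}{p_1p_2}\right)^{\pm1/2}\right\rangle,\qquad p_j=|\Omega|+i\bm v_j\cdot\bm q .\label{P}
\end{align}
Equation (\ref{P}) is the hot-line average of the two-dimensional result of Ref.~\cite{vc}. It is real because the points $\pm\bm k$ have opposite velocities. The Hertz action corresponds to $P_\pm=1$.

The term $f_0$ contributes only a constant and terms of order $\delta$ and $T^2$ to $\gamma$. The square-root singularities come from the second term of (\ref{free}). To order $N_f^0$ that term is evaluated at the minimum of (\ref{landau}):
\begin{equation}\label{saddle}
\Delta=0,\quad r_\pm=\delta\quad(\delta>0);\qquad
\Delta^2=\frac{|\delta|}{u},\quad r_+=2|\delta|,\quad r_-=0\quad(\delta<0).
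\end{equation}
We measure $\delta$ from the $T=0$ transition, which absorbs the shift caused by zero-point fluctuations.

The thermal part of the Matsubara sum in (\ref{free}) is
\begin{equation}\label{thermal}
\sum_a\int_q\int_0^\infty\frac{d\omega}{\pi}\,\frac{1}{e^{\omega/T}-1}\,
\mathrm{Im}\ln D_a^{-1}\Big|_{|\Omega|\to-i\omega+0}.
\end{equation}
The regular $T^2$ dependence of $D_a$ itself adds only a constant and terms of order $\delta$ to $\gamma$. We now let $\delta,T\to0$ at fixed $\delta/T$. The singular part of (\ref{thermal}) comes from $\omega\sim T\sim|\delta|$ and $q\sim|\delta|^{1/2}$. In this region $\omega/vq\to0$, but $\Delta/vq$ stays finite. We may therefore set $\Omega\to0$ in $P_\pm$, while we must keep $\Delta$:
\begin{equation}\label{Pstat}
P_\pm(\bm q)=\left\langle\mathrm{Re}\left[1-\frac{4\Delta^2}{(\bm v_1\cdot\bm q)(\bm v_2\cdot\bm q)}\right]^{\pm1/2}\right\rangle\ge0 .
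\end{equation}

Each mode is then an overdamped oscillator with relaxation rate $\Gamma=(r_a+q^2)/(\alpha P_a)$. By Binet's formula, its contribution to (\ref{thermal}) is $-T[\ln\Gamma_E(x)-(x-\frac12)\ln x+x-\frac12\ln2\pi]$, where $x=\Gamma/2\pi T$ and $\Gamma_E$ is Euler's function. Its specific heat is therefore
\begin{equation}\label{cmode}
c(x)=x^2\psi'(x)-x-\frac12=\frac1{6x}-\frac1{30x^3}+\dots\qquad(x\to\infty),
\end{equation}
where $\psi'$ is the trigamma function.

\section{Results for 3D}\label{results}

Summing (\ref{cmode}) over the modes and subtracting the value at the critical point gives
\begin{equation}\label{general}
\gamma_{sing}=\sum_a\int_q\left[\frac1T\,c\!\left(\frac{r_a+q^2}{2\pi\alpha T\,P_a(\bm q)}\right)-\frac{\pi\alpha}{3q^2}\right],
\end{equation}
with $r_a$ and $\Delta$ from (\ref{saddle}) and $P_a$ from (\ref{Pstat}). The integral converges without a cutoff, and rescaling $q$ by $(\alpha T)^{1/2}$ yields (\ref{scaling}). For $\delta>0$ we have $P_a=1$, and (\ref{general}) is the $z=2$ function of Ref.~\cite{zm}. (Our $N$ counts real components, and the overall normalization is half of theirs.) The limits of (\ref{general}) are derived in Appendices \ref{appq} and \ref{appc}.

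{\bf Quantum regime ($\alpha T\ll|\delta|$):} The leading term is (\ref{cusp}), with
\begin{equation}\label{R}
R=\sqrt2+\frac{4(N-1)}{\pi}\left\langle\frac{K(\sin\frac\theta2)}{\sqrt{uv_1v_2}}\right\rangle
-\sqrt2\left\langle\int_{-\infty}^{\infty}dy\,\frac{W_+(s)}{s}\right\rangle .
\end{equation}
Here $K$ and $E$ denote complete elliptic integrals as functions of the modulus, and
\begin{equation}\label{sW}
s^2=2uv_1v_2\left(\cosh^2y-\sin^2\tfrac\theta2\right),\qquad
W_+(s)=\frac{2\,[K(\kappa)-E(\kappa)]}{\pi\kappa},\qquad \kappa=\frac2{\sqrt{s^2+4}} .
\end{equation}

The first term of (\ref{R}) is the Hertz result. The second comes from the Goldstone modes, which lose damping in the ordered phase. The third comes from the longitudinal mode, which gains damping at small $q$. The last two terms vanish only in the limit $uv^2\to\infty$.

The function $W_+$ is positive and decreasing, and it diverges logarithmically as $s\to0$. Hence $R\to-\infty$ as $u\to0$ for every $N$. For $N=1$, $R$ increases monotonically with $u$ and has exactly one zero. When $R<0$, both $\gamma$ and the low-temperature entropy $\gamma T$ keep rising as the metal enters the ordered phase. The entropy maximum and the sign change of the Gr\"uneisen ratio usually associated with the critical point \cite{wu,garst} are then absent at low $T$.

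For $\delta<0$ the first thermal correction is
\begin{equation}\label{lowT}
\gamma(T)-\gamma(0)\simeq-\frac{2\pi}{15}\,\alpha^3\left[\overline{h_+^3}+(N-1)\overline{h_-^3}\right]T^2\ln\frac{|\delta|}{\alpha T}.
\end{equation}
The functions $h_\pm(\hat q)$ are defined in (\ref{h}). The bar is an average over directions, which we assume to be finite. The Hertz action would instead give a $T^{1/2}$ term from overdamped Goldstone modes when $N>1$.

{\bf Classical regime ($\alpha T\gg|\delta|$):} Define
\begin{equation}\label{w}
w=\left\langle\frac{\theta}{|\bm v_1\times\bm v_2|}\right\rangle .
\end{equation}
The expansion of (\ref{general}) is
\begin{multline}\label{classical}
\gamma_{sing}=-\frac{15N}{128}\left(\frac2\pi\right)^{3/2}\zeta(\tfrac52)\,\alpha^{3/2}T^{1/2}\\
-\frac{3}{64}\left(\frac2\pi\right)^{3/2}\zeta(\tfrac32)\,\frac{\alpha^{1/2}|\delta|}{T^{1/2}}\times
\begin{cases}N/2,&\delta>0,\\ 1+(N-2)w/u,&\delta<0,\end{cases}
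\quad+\dots
\end{multline}
The second case applies well inside the ordered phase, where $\Delta$ is close to its $T=0$ value.

{\bf Transition region:} Thermal fluctuations replace $\delta$ in (\ref{landau}) by $r=\delta+BT^{3/2}$, with
\begin{equation}\label{B}
B=\frac{\zeta(\frac32)\,\alpha^{1/2}}{2(2\pi)^{3/2}\rho}\,U,\qquad U=(N+2)u+2(N-2)w .
\end{equation}
In the disordered phase $r=\xi^{-2}$, where $\xi$ is the correlation length. The transition temperature is
\begin{equation}\label{TN}
T_N=(-\delta/B)^{2/3}.
\end{equation}
Where $r<0$, ordering adds $(3\rho B/8u)(4BT^2+\delta\,T^{1/2})$ to the specific heat. At $T_N$ this gives the jump
\begin{equation}\label{jump}
\Delta C=\frac{9\,\zeta(\frac32)^2}{256\pi^3}\,\frac{\alpha\,U^2}{\rho\,u}\,T_N^2 .
\end{equation}
As usual, the jump is rounded in a narrow Ginzburg region.

For $w=0$, Eqs.~(\ref{B})--(\ref{jump}) have the form found in Refs.~\cite{millis,zm}. In a metal $w>0$, so that form is correct only for $N=2$, where the longitudinal and transverse contributions cancel. (A similar competition between the two kinds of mode was found for nested density waves in Ref.~\cite{hs}.) For $N=3$, $T_N$ at given $\delta$ is lowered and the coefficient of $T_N^2$ in the jump is raised. For $N=1$ and $u<2w/3$, $B$ is negative. The transition line then leans over the side $\delta>0$, and a metal with a paramagnetic ground state orders when it is heated through $T_N$.

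\section{Application to a band model}\label{band}

To find the size of these effects we need $u$ and $w$ from a single model. Take a simple cubic lattice with $\bm Q=(\pi,\pi,\pi)$ and eight small spherical pockets of radius $k_F$ and velocity $v$, centered at $(\frac\pi2+k_0)(\pm1,\pm1,\pm1)$. Translation by $\bm Q$ brings the pockets together in four pairs. In each pair the centers are separated by $2\sqrt3\,|k_0|\equiv2k_Fx$ along a body diagonal. For $0<x<1$ the hot lines are four circles, on which $\sin(\theta/2)=x$.

Let the bare action contain only a term in $\phi^2$, as it does after decoupling a short-range exchange interaction. Then $\rho$ and $u$ come entirely from the electrons, and Appendix \ref{appband} gives
\begin{equation}\label{uband}
uv^2=6\,\frac{(1-x^2)^{-1}-(\artanh x-x)/x^3}{(1-x^2)^{-1}+(\artanh x)/x},\qquad
wv^2=\frac{\theta}{\sin\theta}.
\end{equation}
Thus $R$ and $U/u$ depend on $\theta$ and $N$ alone.

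For small $\theta$ (the limit is taken after $\delta\to0$), $uv^2=2$ and $wv^2=1$. Equation (\ref{Rpar}) then gives
\begin{equation}
R=\sqrt2\left[N-1+\sqrt2-\ln(1+\sqrt2)\right].
\end{equation}
The comparison with the Hertz action, at the same $\alpha$, $\rho$ and $u$, is as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $\quad N=1\quad$ & $\quad N=2\quad$ & $\quad N=3\quad$\\
\hline
$R$, Hertz action & 1.41 & 1.41 & 1.41\\
$R$, present result & 0.75 & 2.17 & 3.58\\
$\Delta C/T_N^2$, relative to the Hertz value & $4/9$ & 1 & $36/25$\\
\hline
\end{tabular}
\end{center}
For a Heisenberg magnet the cusp on the ordered side is about 2.5 times the Hertz prediction. It is larger than the cusp on the disordered side, whereas the Hertz action makes it less than half as large.

As $\theta\to\pi$, $uv^2\to6$ while $w$ diverges. Also $s\to0$ at $y=0$, so the last term of (\ref{R}) dominates and $R\to-\infty$. The model therefore realizes $R<0$ for every $N$, and $B<0$ for $N=1$, when $\theta$ is close enough to $\pi$.

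In a material, $u=1/(2\Delta^2\xi_+^2)$ is fixed by the gap and the longitudinal correlation length $\xi_+=r_+^{-1/2}$. The velocities follow from the band structure. Equation (\ref{R}) then predicts the ratio $R/N$ of the two cusp amplitudes with no further parameter.

\section{Conclusion}\label{concl}

We have obtained the singular specific heat of a three-dimensional spin density wave metal in both phases, to first order beyond mean field theory in $1/N_f$. The results are Eqs.~(\ref{general})--(\ref{jump}). The constants of the Hertz action determine the leading singularity only in the disordered phase. In the ordered phase the velocities on the hot lines are also needed, and for $N\ne2$ they enter the N\'eel line and the jump as well. They can reverse the sign of the cusp in $\gamma$ and the direction of the N\'eel line.

We have neglected superconductivity and disorder. The main open question concerns the logarithm found in Appendix \ref{applog}. It lowers the quartic coupling, and so favors a weakly first order transition exponentially close to the critical point. Deciding whether that transition occurs requires a resummation of the $1/N_f$ series.

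\appendix

\section{Polarization in the ordered state}\label{apppol}

Choose the spin axis along the uniform field. In the basis $(\bm k,\bm k+\bm Q)$, with Pauli matrices $\tau_i$, spin-up electrons have the Hamiltonian
\begin{equation}
h=\begin{pmatrix}\epsilon_1&\Delta\\ \Delta&\epsilon_2\end{pmatrix},
\end{equation}
and spin-down electrons have $\tau_zh\tau_z$. The longitudinal vertex is $\tau_x$. The transverse vertex also flips the spin, which turns $\tau_x$ into $\tau_y$. With $G=(i\omega-h)^{-1}$, the electronic part of $D_\pm^{-1}$ is
\begin{equation}\label{bubble}
\Pi_\pm=2N_fT\sum_\omega\int_k\mathrm{tr}\left[\tau_{x,y}\,G(\bm k+\bm q,\omega+\Omega)\,\tau_{x,y}\,G(\bm k,\omega)\right].
\end{equation}
Take $\Omega\ge0$. As in Refs.~\cite{millis,ac}, we split the sum according to the signs of $\omega$ and $\omega+\Omega$.

{\bf Equal signs:} There is a smooth vector field $\bm n(\bm k)$ on the magnetic zone with $\bm n\cdot\nabla\epsilon_j>0$ wherever $\epsilon_j=0$. Locally one can take $\hat v_1$, $\hat v_2$, or $\hat v_1+\hat v_2$ on a hot line, since $\theta<\pi$. The conditions are convex, so the local choices can be joined by a partition of unity.

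For $\omega>0$, deform the contour to $\bm k-i\eta\bm n$ with a small fixed $\eta>0$. Near its Fermi sheet each $\epsilon_j$ acquires a negative imaginary part of order $\eta$, and elsewhere its real part is bounded away from zero. Thus $G$ is bounded on the new contour, uniformly in $\omega\ge0$, for small $\Delta$ and $q$. The deformation is plainly allowed at large $\omega$. Both integrals are analytic in $\omega$, so they agree for all $\omega>0$. Negative frequencies give the complex conjugate.

The Euler--Maclaurin formula now shows that this part of (\ref{bubble}) has a power series in $\Omega$, $\bm q$, $\Delta^2$ and $T^2$, with the full curved dispersion. The same holds for $f_0$. At $\Omega=0$ there is no other part. This proves (\ref{landau}) and the static terms of (\ref{D}).

{\bf Opposite signs:} This part comes from $-\Omega<\omega<0$, where $T\sum_\omega1=\Omega/2\pi$. At $\Delta=0$ it combines with the term linear in $\Omega$ from the first part to give the usual damping,
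\begin{equation}\label{damp0}
4\pi N_f\,\Omega\int_k\delta(\epsilon_1)\delta(\epsilon_2)=\rho\alpha\,\Omega .
\end{equation}
Here we used $d^3k=d\ell\,d\epsilon_1d\epsilon_2/|\bm v_1\times\bm v_2|$.

It remains to find the change caused by $\Delta$. Its integrand falls off as $\Delta^2/\epsilon_2^2$ along the sheet $\epsilon_1=0$, and vice versa. It is therefore dominated by the vicinity of the hot lines, where we may linearize the dispersion. Curvature corrections are smaller by $\max(\Delta,vq,\Omega)/E_F$, up to logarithms. They change $\gamma$ only at order $|\delta|$, again up to logarithms.

For $\omega>0$ we have the Laplace representation
\begin{gather}
iG=\int_0^\infty\! dt_1dt_2\;e^{-(\omega+i\epsilon_1)t_1-(\omega+i\epsilon_2)t_2}\,\mathcal G,\\
\mathcal G=\begin{pmatrix}\delta(t_2)+\partial_2J_0&-i\Delta J_0\\ -i\Delta J_0&\delta(t_1)+\partial_1J_0\end{pmatrix}.
\end{gather}
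The Bessel functions have argument $2\Delta\sqrt{t_1t_2}$, and the delta functions have full weight. This follows because the double Laplace transform of $J_0$ is $1/(p_1p_2+\Delta^2)$. For negative frequency $G$ is the complex conjugate.

We use $\partial_1J_0\,\partial_2J_0=\Delta^2J_1^2$, and the fact that $\partial_1J_0$ vanishes at $t_2=0$ and $\partial_2J_0$ at $t_1=0$. Then
\begin{equation}
\mathrm{tr}\left[\tau_{x,y}\,\mathcal G\,\tau_{x,y}\,\mathcal G^*\right]=(\text{a term independent of }\Delta)+2\Delta^2\left(J_1^2\pm J_0^2\right).
\end{equation}
By Parseval's theorem, the $\epsilon_j$ integrals in (\ref{bubble}) give $(2\pi)^2$ times the Laplace transform of this trace at $p_j=\Omega+i\bm v_j\cdot\bm q$. The result does not depend on $\omega$. Dividing by (\ref{damp0}), we obtain
\begin{equation}\label{Pkernel}
P_\pm=1+2\Delta^2\left\langle\int_0^\infty\! dt_1dt_2\;e^{-p_1t_1-p_2t_2}\left(J_1^2\pm J_0^2\right)\right\rangle .
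\end{equation}

To evaluate this, note that $J_0^2=\sum_n(2n)!\,(-\Delta^2t_1t_2)^n/n!^4$ has the transform $1/(p_1p_2S)$, where $S=(1+4\Delta^2/p_1p_2)^{1/2}$. Since $\partial_1\partial_2J_0^2=2\Delta^2(J_1^2-J_0^2)$, it follows that $P_-=\langle1/S\rangle$. Then $P_+=P_-+\langle4\Delta^2/(p_1p_2S)\rangle=\langle S\rangle$. This is (\ref{P}).

\section{Quantum regime}\label{appq}

For $T\to0$, Eqs.~(\ref{cmode}) and (\ref{general}) give
\begin{equation}\label{gam0}
\gamma_{sing}=\frac{\pi\alpha}{3}\sum_a\left[-\frac{\sqrt{r_a}}{4\pi}+M_a(\sqrt{r_a})\right],\qquad
M_\pm(m)=\int_q\frac{P_\pm-1}{q^2+m^2}.
\end{equation}
Insert (\ref{Pkernel}). The $q$ integral gives $e^{-m|\bm x|}/(4\pi|\bm x|)$ at $\bm x=\bm v_1t_1+\bm v_2t_2$.

Put $t_{1,2}=te^{\pm y}$, so that $dt_1dt_2=2t\,dt\,dy$ and $|\bm x|=t\,\nu(y)$. After a shift of $y$,
\begin{equation}
\nu^2=4v_1v_2\left(\cosh^2y-\sin^2\tfrac\theta2\right),
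\end{equation}
and therefore
\begin{equation}\label{yint}
\int_{-\infty}^\infty\frac{dy}{\nu}=\frac{K(\sin\frac\theta2)}{\sqrt{v_1v_2}},\qquad
\int_{-\infty}^\infty\frac{dy}{\nu^2}=\frac{\theta}{2v_1v_2\sin\theta}.
\end{equation}
For $\Omega\to0$ the $t$ integral gives
\begin{equation}\label{M}
M_\pm(m)=\frac{\Delta}{2\pi}\left\langle\int\frac{dy}{\nu}\,W_\pm\!\left(\frac{m\nu}{2\Delta}\right)\right\rangle,\qquad
W_\pm(s)=\int_0^\infty\! dx\,e^{-sx}\left[J_1^2(x)\pm J_0^2(x)\right].
\end{equation}

With $\kappa$ as in (\ref{sW}), the Laplace transforms of $J_0^2$ and $J_1^2$ are $\kappa K/\pi$ and $[(2-\kappa^2)K-2E]/(\pi\kappa)$ \cite{gr}. Their sum is the function $W_+$ of (\ref{sW}). Their difference is
\begin{equation}
W_-=\frac{2\,[(1-\kappa^2)K-E]}{\pi\kappa},\qquad W_-(0)=-\frac2\pi .
\end{equation}
For $\delta<0$ the transverse modes have $m=0$. The longitudinal mode has $m=\sqrt{2u}\,\Delta$, so that $m\nu/2\Delta$ is the variable $s$ of (\ref{sW}). Equation (\ref{gam0}) becomes
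\begin{equation}
\gamma_{sing}=-\frac{\alpha\sqrt{2|\delta|}}{12}\left[1-\left\langle\int\frac{dy}{s}\left(W_+(s)-\frac{2(N-1)}{\pi}\right)\right\rangle\right].
\end{equation}
Together with (\ref{yint}) this gives (\ref{R}).

The result is elementary when $\bm v_1\to\bm v_2$. Then $P_\pm=(1+4\Delta^2/p^2)^{\pm1/2}$ is a Laplace transform in the single variable $t_1+t_2$. The same steps give $M_\pm=(4\pi v)^{-1}\int_{mv}^\infty dp\,(P_\pm-1)$, and hence
\begin{equation}\label{Rpar}
R=\frac{\sqrt2}{x_0}\left[N-1+\sqrt{1+x_0^2}-\arsinh\frac1{x_0}\right],\qquad x_0=v\sqrt{u/2}.
\end{equation}

Finally we derive (\ref{lowT}). For $q\ll|\delta|^{1/2}$, Eq.~(\ref{Pstat}) gives $P_\pm/(r_\pm+q^2)\to h_\pm(\hat q)/q$, with
\begin{equation}\label{h}
h_+=\frac{\Delta}{|\delta|}\left\langle\mathrm{Re}\,Y^{-1/2}\right\rangle,\qquad
h_-=\frac1{2\Delta}\left\langle\mathrm{Re}\,Y^{1/2}\right\rangle,\qquad
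Y=-(\bm v_1\cdot\hat q)(\bm v_2\cdot\hat q).
\end{equation}
The term $-1/(30x^3)$ of (\ref{cmode}) then contributes
\begin{equation}
-\frac{(2\pi\alpha T)^3\,\overline{h_a^3}}{60\pi^2T}\int\frac{dq}{q}
\end{equation}
to $\gamma$. The integral runs from $q\sim\alpha T|\delta|^{-1/2}$ to $q\sim|\delta|^{1/2}$, which gives (\ref{lowT}).

\section{Classical regime and specific heat jump}\label{appc}

Let $|r_a|$ and $(\Delta/v)^2$ be small compared with $\alpha T$. For $\Omega\ne0$ we expand the logarithm in (\ref{free}) to first order in $r_a$ and $P_a-1$. With $m=(\alpha|\Omega|)^{1/2}$, and up to cutoff terms,
\begin{equation}
\int_q\ln D_a^{-1}=-\frac{m^3}{6\pi}-\frac{r_am}{4\pi}+m^2M_a(m)+\dots
\end{equation}
For large $s$, $W_\pm(s)\to\pm1/s$. Equations (\ref{yint}) and (\ref{M}) then give
\begin{equation}\label{Mlarge}
M_\pm(m)=\pm\frac{w\Delta^2}{2\pi m}.
\end{equation}
Keeping $\Omega$ in $p_j$ corrects (\ref{Mlarge}) by a relative amount $|\Omega|/vm$, which yields only a term $T^2\Delta^2$ in $f$.

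The sum over modes uses $\sum_ar_a=N\delta+(N+2)u\Delta^2$, and the signs in (\ref{Mlarge}) add up to $2-N$. The second term of (\ref{free}) is therefore
\begin{equation}
-\frac T2\sum_\Omega\left[\frac{Nm^3}{6\pi}+\frac{m}{4\pi}\left(N\delta+U\Delta^2\right)\right],
\end{equation}
with $U$ defined in (\ref{B}).

The thermal part of $T\sum_\Omega|\Omega|^\beta$ is $2T(2\pi T)^\beta\zeta(-\beta)$. Using $\zeta(-\frac12)=-\zeta(\frac32)/4\pi$ and $\zeta(-\frac32)=-3\zeta(\frac52)/16\pi^2$, we find
\begin{equation}\label{fclass}
f-f_0=\frac{N\zeta(\frac52)}{32}\left(\frac{2\alpha}\pi\right)^{3/2}T^{5/2}
+\frac{\zeta(\frac32)\,\alpha^{1/2}T^{3/2}}{4(2\pi)^{3/2}}\left(N\delta+U\Delta^2\right)+\dots
\end{equation}
Besides $T$-independent terms and regular terms proportional to $T^2$, the dots contain the mode $\Omega=0$ and the higher orders in $P_a-1$, which come from $q\sim\Delta/v$. These are of order $T|\Delta|^3$ and $T|\delta|^{3/2}$, up to logarithms, and are small compared with the last term shown. Inserting (\ref{saddle}) and differentiating twice gives (\ref{classical}).

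Near $T_N$ the term $U\Delta^2$ in (\ref{fclass}) is comparable to $\rho\delta\Delta^2$ and must be included in the minimization. It replaces $\delta$ in (\ref{landau}) by $r=\delta+BT^{3/2}$, which proves (\ref{B}) and (\ref{TN}). For $r<0$ the minimum lies at $\Delta^2=-r/u$ and lowers $f$ by $\rho r^2/4u$. This adds
\begin{equation}
\frac{\rho T}{2u}\left[(\partial_Tr)^2+r\,\partial_T^2r\right]=\frac{3\rho B}{8u}\left(4BT^2+\delta\,T^{1/2}\right)
\end{equation}
to the specific heat. At $r=0$ it equals $9\rho B^2T_N^2/8u$, which is (\ref{jump}).

The neglected term $T|\Delta|^3$ competes with $\rho u\Delta^4$ only for $\Delta\lesssim T/N_f$. This is the Ginzburg region, of relative width $|T-T_N|/T_N\propto T_N^{1/2}/N_f$. The mode $\Omega=0$ does not involve $P_\pm$, so the classical critical theory inside that region is unchanged.

\section{Logarithmic correction and range of validity}\label{applog}

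The $T=0$ part of (\ref{free}) contains a logarithm at order $\Delta^4$. Write $P_\pm=1\pm2X+O(\Delta^4)$, with $X=\Delta^2\langle1/p_1p_2\rangle$.

Consider first the terms of order $\Delta^4$ with at most one hot-line average. They can be evaluated in real space, as in Appendix \ref{appq}. They are governed by $q\sim(\alpha|\Omega|)^{1/2}$ and are proportional to $\int d\Omega\,|\Omega|^{-1/2}$, which converges at small $\Omega$.

The remaining term is quadratic in $X$. In the region $\Delta\ll|\Omega|\sim vq\ll E_F$ the damping dominates $D^{-1}$, and this term is $-2X^2$ in $\ln D_a^{-1}$ for each of the $N$ modes. Rescaling $q$ by $|\Omega|$ gives
\begin{equation}\label{log}
\delta f=-\frac{Nb}{\pi}\,\Delta^4\ln\frac{E_F}{\Delta},\qquad
b=\int_q\left\langle\frac1{(1+i\bm v_1\cdot\bm q)(1+i\bm v_2\cdot\bm q)}\right\rangle^{2}.
\end{equation}
The average is real, so $b>0$. We assume that $b$ is finite. If it is not, the singularity is stronger and the range found below is narrower.

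For one hot circle of Section \ref{band}, the average is
\begin{equation}
\beta_\parallel^{-1}\,\mathrm{Im}\left[\beta_\perp^2+(1-i\beta_\parallel)^2\right]^{-1/2},\qquad
\beta_\perp=vq_\perp\cos\tfrac\theta2,\quad \beta_\parallel=vq_\parallel\sin\tfrac\theta2 .
\end{equation}
The angular average of its square falls as $q^{-4}\ln q$, so $b$ is finite in that model.

The term (\ref{log}) arises from order parameter fluctuations. It is distinct from the $\Delta^6\ln\Delta$ term obtained in Ref.~\cite{kb}, where those fluctuations are omitted. It amounts to the replacement
\begin{equation}
u\to u-\frac{4Nb}{\pi\rho}\ln\frac{E_F}{\Delta},
\end{equation}
and so enters $\gamma_{sing}$ only at relative order $N_f^{-1}\ln(E_F/\Delta)$. The electron self-energy on the hot lines, of relative size $N_f^{-1}\ln(E_F/\omega)$, is a correction of the same kind.

We can now estimate where the leading terms describe the full specific heat; this estimate is not a bound on all higher orders. In microscopic units the logarithms are small for $\ln(1/|\delta|)\ll N_f$. The regular term in $\gamma$, of order $N_f|\delta|$, is smaller than the cusp for $|\delta|\ll N_f^{-2}$. Likewise, $BT^{3/2}$ exceeds the regular $T^2$ term in $r$ for $T\ll N_f^{-2}$. At large $N_f$ these conditions leave an exponentially wide range.

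\section{Landau coefficients of the band model}\label{appband}

For one pair of pockets and one spin direction,
\begin{equation}
f_0=A_1\Delta^2+\tfrac12A_2\Delta^4+\dots,\qquad A_n=T\sum_\omega\int_k(G_1G_2)^n,\qquad G_j=\frac1{i\omega-\epsilon_j}.
\end{equation}
Give the two pockets separate chemical potentials $\mu_1$ and $\mu_2$, and let $\bm d$ be the vector between their centers, with $d=2k_Fx$. Let $\mathcal N(E)=\mathcal N_F\sqrt{E/E_F}$ be the density of states of one pocket. A Feynman parameter gives, at $T=0$,
\begin{equation}
A_1=-\int_0^1d\lambda\;\mathcal N\big(\lambda\mu_1+(1-\lambda)\mu_2-4\lambda(1-\lambda)x^2E_F\big),\qquad
A_2=\frac{\partial^2A_1}{\partial\mu_1\partial\mu_2}.
\end{equation}
At $\mu_1=\mu_2=E_F$ the integrals are
\begin{equation}
A_1=-\mathcal N_F\left[\frac12+\frac{1-x^2}{2x}\artanh x\right],\qquad
A_2=\frac{\mathcal N_F}{16E_F^2}\left[\frac1{1-x^2}-\frac{\artanh x-x}{x^3}\right].
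\end{equation}

Modulating $\phi$ with wavevector $\bm q$ replaces $\bm d$ by $\bm d\pm\bm q$. After averaging over the four body diagonals, the contributions per pair and spin are
\begin{equation}
\rho=\frac13\nabla_{\bm d}^2A_1=\frac{\mathcal N_F}{12k_F^2}\left[\frac1{1-x^2}+\frac{\artanh x}{x}\right],\qquad \rho u=2A_2 .
\end{equation}
Their ratio, with $E_F=vk_F/2$, is the value of $u$ in (\ref{uband}). The value of $w$ follows directly from (\ref{w}).

\begin{thebibliography}{99}
\bibitem{hertz} J. A. Hertz, Phys. Rev. B {\bf 14}, 1165 (1976).
\bibitem{millis} A. J. Millis, Phys. Rev. B {\bf 48}, 7183 (1993).
\bibitem{zm} U. Z\"ulicke and A. J. Millis, Phys. Rev. B {\bf 51}, 8996 (1995).
\bibitem{sachdev} S. Sachdev, Phys. Rev. B {\bf 55}, 142 (1997).
\bibitem{zhu} L. Zhu, M. Garst, A. Rosch, and Q. Si, Phys. Rev. Lett. {\bf 91}, 066404 (2003).
\bibitem{wu} J. Wu, L. Zhu, and Q. Si, arXiv:1010.4593.
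\bibitem{scr} H. Hasegawa, J. Phys. Soc. Jpn. {\bf 38}, 107 (1975); T. Moriya and T. Takimoto, J. Phys. Soc. Jpn. {\bf 64}, 960 (1995); S. Watanabe and K. Miyake, arXiv:1910.10952.
\bibitem{bkv} D. Belitz, T. R. Kirkpatrick, and T. Vojta, Phys. Rev. Lett. {\bf 82}, 4707 (1999).
\bibitem{kb} T. R. Kirkpatrick and D. Belitz, arXiv:2602.23554.
\bibitem{rmp} H. v. L\"ohneysen, A. Rosch, M. Vojta, and P. W\"olfle, Rev. Mod. Phys. {\bf 79}, 1015 (2007).
\bibitem{ac} Ar. Abanov and A. V. Chubukov, Phys. Rev. Lett. {\bf 93}, 255702 (2004).
\bibitem{scs} S. Sachdev, A. V. Chubukov, and A. Sokol, Phys. Rev. B {\bf 51}, 14874 (1995).
\bibitem{vc} I. Vekhter and A. V. Chubukov, Phys. Rev. Lett. {\bf 93}, 016405 (2004).
\bibitem{zbc} S.-S. Zhang, E. Berg, and A. V. Chubukov, arXiv:2301.01873.
\bibitem{garst} M. Garst and A. Rosch, Phys. Rev. B {\bf 72}, 205129 (2005).
\bibitem{hs} M. Hoyer and J. Schmalian, arXiv:1712.04679.
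\bibitem{gr} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products} (Academic Press), Sec.~6.612.
\end{thebibliography}

\end{document}
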